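\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\alg}{\mathbf}
\newcommand{\class}{\mathsf}
\newcommand{\logic}{\mathrm}
\newcommand{\model}{\mathbb}
\newcommand{\mach}{\mathcal}
\newcommand{\tuple}{\overline}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\newcommand{\assign}{\mathrel{:=}}
\newcommand{\equals}{\thickapprox}
\newcommand{\HSP}{\mathbb{HSP}}
\newcommand{\ISP}{\mathbb{ISP}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Cg}{Cg}
\DeclareMathOperator{\Fg}{Fg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{maintheorem}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The variety problem and residual finiteness]{The variety problem and the complexity of residual finiteness}
\author{Claude}
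\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The rules of an algebraizable logic translate into quasi-equations. In the familiar cases these can be traded for equations, so that the algebraic counterpart of the logic is a variety. We prove that no algorithm recognizes when this happens, even for logics given by a single finite matrix. In algebraic terms, it is $\Pi^{0}_{1}$-complete to decide whether $\HSP(\alg{A}) = \ISP(\alg{A})$ for a finite algebra $\alg{A}$ of finite signature. The same construction determines the exact complexity of two weaker properties of the variety $\HSP(\alg{A})$. Having a finite residual bound is $\Sigma^{0}_{2}$-complete, hence not recursively enumerable. Being residually finite is $\Pi^{1}_{1}$-complete, hence not even arithmetical.
\end{abstract}

\maketitle

\section{Introduction}

  Algebraic logic studies a consequence relation by attaching a class of algebras to it. If a logic $\logic{L}$ is algebraizable in the sense of Blok and Pigozzi~\cite{BP89}, each of its rules becomes a quasi-equation, and its algebraic counterpart $\Alg \logic{L}$ is a quasivariety. For classical, intuitionistic, and many other logics, equations suffice and $\Alg \logic{L}$ is a variety. The task of explaining when they suffice is known in abstract algebraic logic as the \emph{variety problem} (see~\cite{Font16} for background).

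  For a logic given by finite truth tables, one might hope to settle the matter by a computation. Algebraizability is decidable for such logics~\cite{Mor18}, and when it holds $\Alg \logic{L} = \ISP(\alg{A})$ for a finite algebra $\alg{A}$ which can be read off the tables. The question is thus whether
\begin{align*}
  \HSP(\alg{A}) = \ISP(\alg{A}).
\end{align*}
  Both answers occur among three-element algebras: the equality holds for the strong Kleene algebra and fails for the weak Kleene algebra (see~\cite[Sections~3 and~4]{PP24}).

  Pra Baldi and P\v{r}enosil~\cite{PP24} investigated a related way of replacing rules by equations, the \emph{equational definability of compact filters} (EDCF). For algebraizable logics with the local form of this property, the above question is indeed decidable (Fact~\ref{fact: edcf}). We shall see that in general it is not.

  The question belongs to a chain of three successively weaker conditions on the subdirectly irreducible (SI) members of $\HSP(\alg{A})$:
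\begin{enumerate}
\item[(V)] they all embed into $\alg{A}$, that is, $\HSP(\alg{A}) = \ISP(\alg{A})$;
\item[(B)] their sizes have a finite bound, that is, $\HSP(\alg{A})$ has a \emph{finite residual bound};
\item[(F)] they are all finite, that is, $\HSP(\alg{A})$ is \emph{residually finite}.
\end{enumerate}
  The study of the last two goes back to Quackenbush~\cite{Qua71}. They are equivalent if principal congruences are first-order definable~\cite{BB75}. They are also equivalent for congruence meet-semidistributive varieties of finite signature~\cite{KW99}, and in that setting Willard~\cite{Wil00} proved that (B) is recursively enumerable.

  The closest earlier result is due to McKenzie~\cite{McK96} (see also~\cite{McK00}). He assigned to each Turing machine a finite algebra which satisfies (B) if the machine halts and fails (F) otherwise. Hence (B) and (F) are $\Sigma^{0}_{1}$-hard. This leaves their exact complexity undetermined. It also does not settle (V), which is a $\Pi^{0}_{1}$ condition and so cannot be $\Sigma^{0}_{1}$-hard. We determine the complexity of all three.

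\begin{maintheorem}
  For finite algebras of finite signature, under many-one reductions:
\begin{enumerate}[(i)]
\item condition \textup{(V)} is $\Pi^{0}_{1}$-complete,
\item condition \textup{(B)} is $\Sigma^{0}_{2}$-complete,
\item condition \textup{(F)} is $\Pi^{1}_{1}$-complete.
\end{enumerate}
\end{maintheorem}

  By (i), the variety problem is undecidable for finite-valued algebraizable logics (Theorem~\ref{thm: logics}). By (ii), Willard's enumerability theorem does not extend to arbitrary finite algebras. By (iii), no arithmetical condition on the finite members of $\HSP(\alg{A})$ characterizes residual finiteness.

  The proof passes through Horn programs over Boolean algebras. From such a program we build a finitely generated variety with two distinguished constants. These are forced to coincide when the top element of an underlying Boolean algebra has a certificate. A certificate involves a finite cover of unrestricted size, and the number of sets in this cover will serve as numerical data. In the large SI members of the variety, the top element has no certificate but every other element has one. The program can therefore verify that $z \neq 0$ by asking for a certificate for $\neg z$. With this test it can simulate a counter machine without errors.

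  Section~\ref{sec: preliminaries} collects the background and proves the upper bounds. Section~\ref{sec: programs} introduces programs and their critical models. In Section~\ref{sec: algebras} we turn programs into finite algebras, and in Section~\ref{sec: machines} we turn machines into programs. The Main Theorem is deduced in Section~\ref{sec: complexity}, and Section~\ref{sec: logics} draws the consequences for logics.

\section{Preliminaries}
\label{sec: preliminaries}

  We follow~\cite{BS81} for universal algebra and~\cite{Rog67} for recursion theory. All signatures are finite and all algebras are non-empty. A \emph{monolith pair} of an algebra is a pair of distinct elements which lies in every congruence other than the identity. An algebra is SI if and only if it has such a pair. We identify $n \in \omega$ with $\{ 0, \dots, n-1 \}$.

\begin{fact} \label{fact: upper}
  Conditions \textup{(V)}, \textup{(B)}, and \textup{(F)} are $\Pi^{0}_{1}$, $\Sigma^{0}_{2}$, and $\Pi^{1}_{1}$, respectively.
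\end{fact}

\begin{proof}
  Membership of a finite algebra in $\HSP(\alg{A})$ or in $\ISP(\alg{A})$ is decidable, uniformly in $\alg{A}$. The former class is locally finite and the latter is a quasivariety, so (V) holds if and only if they have the same finite members.

  A locally finite variety with an infinite SI member has arbitrarily large finite SI members~\cite{Qua71}. Thus (B) says that some number bounds the sizes of the finite SI members.

  Membership in a principal congruence is always witnessed by an existential formula. An elementary subalgebra of an SI algebra which contains a monolith pair is therefore SI. Hence (F) fails if and only if there are operations on $\omega$ which form an SI algebra satisfying the identities of $\alg{A}$. This is a $\Sigma^{1}_{1}$ statement.
\end{proof}

  It will be convenient to construct many-sorted algebras. We only use signatures with finitely many sorts, each of which has a closed term, so Birkhoff's theorem holds in its usual form. The passage back to one sort is standard (compare~\cite{Bar72}). If $\alg{D}$ has sorts $D_{1}, \dots, D_{n}$ with $n \geq 2$, let $\alg{D}^{\flat}$ be the algebra on $D_{1} \times \dots \times D_{n}$ with the following operations. The first is
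\begin{align*}
  d(x_{1}, \dots, x_{n}) \assign \langle x_{1}(1), \dots, x_{n}(n) \rangle.
\end{align*}
  Further, each operation $o\colon D_{i_{1}} \times \dots \times D_{i_{m}} \to D_{j}$ yields an operation $o^{\flat}(x_{0}, \dots, x_{m})$, which replaces the $j$-th entry of $x_{0}$ by $o(x_{1}(i_{1}), \dots, x_{m}(i_{m}))$. By the \emph{size} of $\alg{D}$ we mean the size of $\alg{D}^{\flat}$.

\begin{fact} \label{fact: sorts}
  Up to isomorphism, $\HSP(\alg{D}^{\flat})$ consists of the algebras $\alg{C}^{\flat}$ with $\alg{C} \in \HSP(\alg{D})$. The congruence lattices of $\alg{C}$ and $\alg{C}^{\flat}$ are isomorphic.
\end{fact}

\begin{proof}
  The construction commutes with products. A non-empty set closed under $d$ is the product of its projections, so the subalgebras of $\alg{C}^{\flat}$ correspond to those of $\alg{C}$. Applying this to $\alg{C} \times \alg{C}$ gives the correspondence for congruences.
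\end{proof}

  Call a one-sorted algebra \emph{strongly irregular} if it has no nullary operations and satisfies an identity $t(x, y) \equals x$ where both $x$ and $y$ occur in $t$. Each $\alg{D}^{\flat}$ is strongly irregular, as witnessed by $d(x, d(y, x, \dots, x), x, \dots, x)$. Let $\alg{S}^{\infty}$ be the extension of $\alg{S}$ by a new element $\infty$ such that an operation returns $\infty$ whenever one of its arguments is $\infty$. This algebra satisfies all \emph{regular} identities of $\alg{S}$, meaning those with the same variables on both sides.

\begin{theorem}[{P\l{}onka~\cite{Plo69}; Lakser, Padmanabhan, and Platt~\cite{LPP72}}] \label{thm: plonka}
  Let $\alg{A}$ be strongly irregular. Each SI algebra which satisfies all regular identities of $\alg{A}$ embeds into $\alg{S}^{\infty}$ for some $\alg{S} \in \HSP(\alg{A})$ which is SI or trivial.
\end{theorem}

\begin{corollary} \label{cor: single}
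  From a finite strongly irregular algebra $\alg{A}$ and a number $n \geq |A|$ one can compute a finite algebra $\alg{A}'$ with $\alg{A} \in \HSP(\alg{A}')$ and the following property. If all SI members of $\HSP(\alg{A})$ have at most $n$ elements, then $\HSP(\alg{A}') = \ISP(\alg{A}')$.
\end{corollary}

\begin{proof}
  Let $\alg{A}'$ be the product of the algebras $\alg{S}^{\infty}$, where $\alg{S}$ ranges over the isomorphism types of members of $\HSP(\alg{A})$ with at most $n$ elements. Each factor embeds into $\alg{A}'$, since $\{ \infty \}$ is a subalgebra of every factor. In particular, $\alg{A}$ embeds into $\alg{A}'$. The algebra $\alg{A}'$ satisfies the regular identities of $\alg{A}$. Under the stated hypothesis, Theorem~\ref{thm: plonka} therefore embeds each SI member of $\HSP(\alg{A}')$ into a factor of $\alg{A}'$.
\end{proof}

\section{Programs and critical models}
\label{sec: programs}

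  This section introduces the intermediate objects of our reductions. In a Boolean algebra we write $a \setminus b$ for $a \wedge \neg b$ and $a + b$ for the symmetric difference. For a tuple $\tuple{a}$, the notation $\tuple{a} \setminus e$ is read entrywise.

\begin{definition}
  A \emph{program} consists of finitely many predicate symbols of positive arity, including a unary symbol $L$ and a binary symbol $G$, and finitely many rules
\begin{align*}
  R_{1}(\tuple{t}_{1}), \dots, R_{m}(\tuple{t}_{m}) \vdash R(\tuple{t}).
\end{align*}
  Here $m \geq 0$ and all terms are built from variables using $0$, $\vee$, and $\setminus$.

  A \emph{model} $\model{M}$ of the program is a Boolean algebra $B$ with a relation for each predicate symbol, closed under all instances of the rules. Each relation is moreover required to contain the zero tuple and to be closed under \emph{restriction}: if it contains $\tuple{a}$, then it contains $\tuple{a} \setminus e$ for each $e \in B$. The \emph{size} of $\model{M}$ is $|B|$.
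\end{definition}

  The terms allowed in rules commute with restriction:
\begin{equation} \label{eq: restriction}
  t(\tuple{b} \setminus e) = t(\tuple{b}) \setminus e.
\end{equation}

\begin{definition}
  The elements of $L$ in a model are called \emph{cells}. An element is \emph{bounded} if it is a finite join of cells. An element $u$ is \emph{certified} if $G(u, w)$ holds for some bounded $w$. The model is \emph{proper} if $1$ is not certified. It is \emph{critical} if it is proper and every element other than $1$ is certified.
\end{definition}

  By closure under restriction, the cells form a downset containing $0$. The bounded elements therefore form an ideal, and each of them is a finite join of pairwise disjoint non-zero cells. The certified elements also form a downset containing $0$. In particular, $0 \neq 1$ in every proper model.

\section{From programs to algebras}
\label{sec: algebras}

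  Fix a program $\Pi$. Our aim in this section is to construct a finitely generated variety whose large SI members correspond to the critical models of $\Pi$.

  Given a model $\model{M}$ on a Boolean algebra $B$, we define a many-sorted algebra $\model{M}^{*}$. It has a Boolean sort with universe $B$, a sort for each predicate $R$ whose universe is the relation $R$ itself, and a sort $X$ with universe $B^{3}$. The entries of these tuples are their \emph{coordinates}, and an element of the Boolean sort is its own coordinate. Let $c$ be the total number of coordinates over all sorts. The operations are as follows.
\begin{enumerate}[(a)]
\item The Boolean operations and constants of $B$, and the coordinate projections from the other sorts to $B$.
\item For each predicate $R$, the constant $\tuple{0}$ and the map $\pair{r}{e} \mapsto r \setminus e$ from $R \times B$ to~$R$.
\item For each rule $R_{1}(\tuple{t}_{1}), \dots, R_{m}(\tuple{t}_{m}) \vdash R(\tuple{t})$ in $n$ variables, the map
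\begin{align*}
  B^{n} \times R_{1} \times \dots \times R_{m} \to R, \qquad \langle \tuple{b}, r_{1}, \dots, r_{m} \rangle \mapsto \tuple{t}(\tuple{b}) \setminus e.
\end{align*}
  Here $e$ is the join, over all $i$, of the symmetric differences between the corresponding entries of $r_{i}$ and $\tuple{t}_{i}(\tuple{b})$.
\item Three \emph{sources} $f, g\colon B \to X$ and $k\colon G \times B \times B \to X$, given by
\begin{gather*}
  f(a) \assign \langle a, 0, 0 \rangle, \qquad g(b) \assign \langle 0, b, 0 \rangle, \\
  k(\pair{u}{w}, a, b) \assign \langle a \vee (\neg u \setminus b), b, w \rangle.
\end{gather*}
\item The \emph{move} $X \times L \to X$ given by $\langle a, b, w \rangle \cdot l \assign \langle a, b, w + l \rangle$.
\end{enumerate}
  The value in (c) does lie in $R$. Indeed, by~\eqref{eq: restriction} we have $\tuple{t}_{i}(\tuple{b} \setminus e) = r_{i} \setminus e \in R_{i}$, so the rule applies to $\tuple{b} \setminus e$. Making an operation total by returning $0$ wherever its arguments fail to match is a device familiar from flat algebras~\cite{McK96,Jac08}.

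  Let $\alg{F}$ be the algebra obtained in this way from the two-element model in which all relations are full. The coordinates of the value of each operation are Boolean terms in the coordinates of its arguments. Consequently $\model{M}^{*} \in \ISP(\alg{F})$ for every model $\model{M}$.

  For each \emph{proper} model $\model{M}$ we also define an algebra $\model{M}^{+}$. It differs from $\model{M}^{*}$ in that the sort $X$ is $B^{3} \times \{ 0, 1 \}$. The extra bit is called the \emph{sheet}. It is not a coordinate, and it is preserved by moves. The element $g(0)$ lies on sheet $1$. All values of $f$ and $k$, and all $g(b)$ with $b \neq 0$, lie on sheet $0$. Forgetting the sheet is a homomorphism $\model{M}^{+} \to \model{M}^{*}$.

  Each term of sort $X$ has the form $s \cdot l_{1} \cdots l_{n}$ with $n \geq 0$, where $s$ is a variable or begins with a source. We call $s$ the \emph{head} of the term. An identity is \emph{exceptional} if it has sort $X$ and either
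\begin{enumerate}[(i)]
\item its two heads are distinct and at least one of them is a variable, or
\item one head begins with $f$ and the other with $g$.
\end{enumerate}

\begin{lemma} \label{lemma: identities}
  Let $\model{M}$ be a proper model. An identity valid in $\alg{F}$ holds in $\model{M}^{+}$ if and only if it is not exceptional.
\end{lemma}

\begin{proof}
  The identity holds in $\model{M}^{*}$, so its two sides always have the same coordinates in $\model{M}^{+}$. It remains to consider identities of sort $X$ and to compare the sheets of their heads.

  In case (i), changing the sheet of a variable which is one of the heads changes the value of exactly one side, so the identity fails. In case (ii), let $g(t)$ be one of the heads. Comparing second coordinates shows that $t$ always has the value $0$. The two sides thus lie on different sheets.

  Suppose that the identity is not exceptional. The sheets agree if the heads are the same variable, or if each begins with $f$ or $k$. If the heads are $g(t)$ and $g(t')$, then $t$ and $t'$ have the same value, so the sheets agree again. Finally, let the heads evaluate to $g(b)$ and $k(\pair{u}{w}, a', b')$. If $b = 0$, then the first two coordinates give $u = 1$. The third shows that $w$ is a sum of cells, hence bounded. This contradicts properness. Thus $b \neq 0$, and both sides lie on sheet $0$.
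\end{proof}

  Let $\class{V}$ be the variety generated by $\alg{F}$ and all the algebras $\model{M}^{+}$. It satisfies every non-exceptional identity of $\alg{F}$. If $\Pi$ has a proper model, then it has a proper two-element model $\model{M}_{0}$, namely the substructure on $\{ 0, 1 \}$. In that case $\class{V}$ is generated by $\alg{F} \times \model{M}_{0}^{+}$, by Lemma~\ref{lemma: identities}. Otherwise it is generated by $\alg{F}$. By inspecting the two-element models we can therefore compute a finite generator of $\class{V}$.

  Now consider any $\alg{D} \in \class{V}$. The identities of $\class{V}$ ensure that its Boolean sort is a Boolean algebra and that coordinates are computed by the formulas in (a)--(e). The coordinate tuples of the elements of the predicate sorts thus form a model $\model{M}_{\alg{D}}$ of $\Pi$. Closure under the rules follows from the case $e = 0$ of (c).

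  Since $\class{V} \vDash x \cdot l \cdot l \equals x$, the maps $x \mapsto x \cdot l$ generate a group of permutations of the sort $X$ of $\alg{D}$. By an \emph{orbit} we mean an orbit of this group. Within an orbit the first two coordinates are constant, and any two third coordinates have a bounded symmetric difference.

\begin{lemma} \label{lemma: orbits}
  Let $x$ and $y$ be elements of $\alg{D} \in \class{V}$ with the same sort and the same coordinates. Then $x = y$ in each of the following cases:
\begin{enumerate}[(i)]
\item their sort is not $X$,
\item they lie in the same orbit,
\item the orbit of $x$ contains a value of $k$ and the orbit of $y$ contains a value of some source.
\end{enumerate}
\end{lemma}

\begin{proof}
  In each case we use a non-exceptional identity of $\alg{F}$ involving an error term $e$, which evaluates to $0$ at the given elements. Note that $\class{V} \vDash r \setminus 0 \equals r$ for each predicate sort.

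  (i): the claim is trivial for the Boolean sort. For a predicate sort, use $x \setminus e \equals y \setminus e$, where $e$ is the join of the symmetric differences of the coordinates of $x$ and $y$.

  (ii): if $y = x \cdot l_{1} \cdots l_{n}$, use $x \cdot (l_{1} \setminus e) \cdots (l_{n} \setminus e) \equals x$, where $e \assign l_{1} + \dots + l_{n}$.

  (iii): after applying the same moves to both elements, we may assume that $y$ is itself a value of a source. Write $x = k(\gamma, a, b) \cdot l_{1} \cdots l_{n}$, where $\gamma$ has coordinates $u, w$. By the identity $k(\gamma, a, b) \equals k(\gamma, a \vee (\neg u \setminus b), b)$, we may assume that $a$ and $b$ are the first two coordinates of $x$. Then $\neg u \leq a \vee b$. Normalizing $y$ in the same way leaves three possibilities:
\begin{itemize}
\item $y = k(\gamma', a, b)$, where $\gamma'$ has coordinates $u', w'$ and $\neg u' \leq a \vee b$,
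\item $y = f(a)$ and $b = 0$,
\item $y = g(b)$ and $a = 0$.
\end{itemize}
  In the last two cases let $w' \assign 0$. Treating $\gamma, \gamma', a, b, l_{1}, \dots, l_{n}$ as variables, put
\begin{align*}
  e & \assign w + w' + l_{1} + \dots + l_{n}, & K(p, q) & \assign k(\gamma \setminus e, p, q) \cdot (l_{1} \setminus e) \cdots (l_{n} \setminus e).
\end{align*}
  In $\alg{F}$ we have $K(p, q) = \langle p, q, w' \setminus e \rangle$ whenever $\neg u \vee e \leq p \vee q$. The three cases therefore come with the following non-exceptional identities of $\alg{F}$:
\begin{align*}
  K(a', b) & \equals k(\gamma' \setminus e, a', b) & & \text{for } a' \assign a \vee ((\neg u \vee \neg u' \vee e) \setminus b), \\
  K(a', 0) & \equals f(a') & & \text{for } a' \assign a \vee \neg u \vee e, \\
  K(0, b') & \equals g(b') & & \text{for } b' \assign b \vee \neg u \vee e.
\end{align*}
  At the given elements of $\alg{D}$ we have $e = 0$, and $a' = a$ or $b' = b$ as appropriate. The relevant identity thus reads $x = y$.
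\end{proof}

\begin{lemma} \label{lemma: congruences}
  Suppose that $f(0) \neq g(0)$ in $\alg{D} \in \class{V}$. Then $\model{M}_{\alg{D}}$ is proper. Moreover, suppose that $\neg q$ is not certified, and let $O_{q}$ be the union of the orbits of the elements $g(b)$ with $b \leq q$. Let $\theta_{q}$ relate two elements of the same sort if their coordinates agree after subtracting $q$ and, in the case of sort $X$, both or neither lie in $O_{q}$. Then $\theta_{q}$ is a congruence which separates the orbit of $f(0)$ from the orbit of $g(0)$.
\end{lemma}

\begin{proof}
  Suppose that $1$ is certified. Take $\gamma$ of sort $G$ with coordinates $1, w$, where $w$ is a join of pairwise disjoint cells $l_{1}, \dots, l_{n}$. Then $k(\gamma, 0, 0) \cdot l_{1} \cdots l_{n}$ has coordinates $0, 0, 0$. By Lemma~\ref{lemma: orbits}(iii) it equals both $f(0)$ and $g(0)$, a contradiction.

  We next determine which values of sources lie in $O_{q}$. The second coordinate shows that $g(b) \in O_{q}$ if and only if $b \leq q$. If $f(a)$ lies in the orbit of $g(b)$, then $a = b = 0$, so $f(0) = g(0)$ by Lemma~\ref{lemma: orbits}(ii). Hence $O_{q}$ contains no value of $f$. If $k(\gamma, a, b) \in O_{q}$, where $\gamma$ has coordinates $u, w$, then $\neg u \leq b \leq q$ and $w$ is bounded. This would make $\neg q \leq u$ certified. Hence $O_{q}$ contains no value of $k$.

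  Agreement of coordinates after subtracting $q$ is preserved by all operations. Moves preserve $O_{q}$ and its complement. By the previous paragraph, whether a value of a source lies in $O_{q}$ depends only on the $\theta_{q}$-classes of the arguments. Thus $\theta_{q}$ is a congruence. It separates the two orbits because $g(0) \in O_{q}$ and $f(0) \notin O_{q}$.
\end{proof}

\begin{theorem} \label{thm: transfer}
  From a program $\Pi$ one can compute a finite strongly irregular algebra $\alg{A}_{\Pi}$ and a number $c$ such that:
\begin{enumerate}[(i)]
\item if $\Pi$ has a critical model of size $\kappa$, then $\HSP(\alg{A}_{\Pi})$ has an SI member of size at least $\kappa$;
\item each SI member of $\HSP(\alg{A}_{\Pi})$ has size at most $2^{c}$, or size at most $2 \kappa^{c}$ where $\kappa$ is the size of some critical model of $\Pi$.
\end{enumerate}
\end{theorem}

\begin{proof}
  Let $\alg{A}_{\Pi}$ be the one-sorted form of the finite generator of $\class{V}$. By Fact~\ref{fact: sorts} we may work in $\class{V}$.

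  (i): let $\model{M}$ be critical, and let $\psi$ be a congruence of $\model{M}^{+}$ maximal among those which separate $f(0)$ from $g(0)$. Then $\alg{D} \assign \model{M}^{+} / \psi$ is SI. Suppose that $\psi$ identifies a Boolean element $q \neq 0$ with $0$. Since $\neg q$ is certified in $\model{M}$, its image $1$ is certified in $\model{M}_{\alg{D}}$. This contradicts Lemma~\ref{lemma: congruences}. Thus $\psi$ is the identity on the Boolean sort.

  (ii): let $\pair{x}{y}$ be a monolith pair of $\alg{D} \in \class{V}$. If $x$ and $y$ differ in some coordinate, then composing the coordinates with a suitable Boolean homomorphism onto $\{ 0, 1 \}$ yields a homomorphism $\alg{D} \to \alg{F}$ which separates them. It is injective, so $\alg{D}$ has size at most $2^{c}$.

  Otherwise, by Lemma~\ref{lemma: orbits}, $x$ and $y$ have sort $X$ and lie in different orbits. Suppose that one of these orbits contains no value of a source. Partition $X$ into this orbit and its complement, and collapse every other sort. This is a congruence separating $x$ from $y$, so $\alg{D}$ has size $2$.

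  In the remaining case the two orbits contain values $x_{0}$ and $y_{0}$ of sources. By Lemma~\ref{lemma: orbits}(iii), neither is a value of $k$. They are thus distinct values of $f$ or $g$ with the same first two coordinates, which forces $\{ x_{0}, y_{0} \} = \{ f(0), g(0) \}$. By Lemma~\ref{lemma: congruences}, $\model{M}_{\alg{D}}$ is proper. Whenever $\neg q$ is not certified, $\theta_{q}$ separates $x$ from $y$ and is therefore the identity. Since $\theta_{q}$ relates $q$ to $0$, it follows that $q = 0$. Hence $\model{M}_{\alg{D}}$ is critical.

  Finally, $\theta_{0}$ is the identity. Each element is therefore determined by its coordinates and, in sort $X$, one further bit. This gives the bound $2 \kappa^{c}$, where $\kappa$ is the size of $\model{M}_{\alg{D}}$.
\end{proof}

  We shall mostly use the theorem in the following shorter form.

\begin{corollary} \label{cor: transfer}
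  The algebra $\alg{A}_{\Pi}$ satisfies \textup{(F)} if and only if all critical models of $\Pi$ are finite. It satisfies \textup{(B)} if and only if their sizes have a finite bound.
\end{corollary}

\section{From machines to programs}
\label{sec: machines}

  We now use computations to control the critical models of a program.

\begin{definition}
  A \emph{machine} is a non-deterministic automaton with finitely many states, including an initial and an accepting state, and with counters numbered $1, \dots, r$. Each transition does one of four things: it increments a counter, decrements a positive counter, checks that a counter is zero, or appends the value of counter $1$ to the \emph{output}. A run begins in the initial state with all counters zero and empty output. It is \emph{accepting} if it ends in the accepting state. It is \emph{$n$-limited} if the length of its output and all its counter values are at most $n$.
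\end{definition}

  Given a machine $\mach{C}$, the program $\Pi(\mach{C})$ has the predicates $L$ and $G$, a predicate $E(u, w, y, x)$, and a predicate $S_{p}(u, w, x_{0}, \dots, x_{r})$ for each state $p$. We abbreviate
\begin{align*}
  T(z) \quad \text{for the two premises} \quad L(z), \; G(u \setminus z, w).
\end{align*}
  Informally, $T(z)$ says that $z$ is a single token and $x_{j}$ is the set of tokens in counter~$j$. The set $x_{0}$ receives one token for each number in the output, and $E$ says that $y$ is covered by as many cells as $x$ has tokens.

  With $p_{\mathrm{in}}$ the initial and $p_{\mathrm{acc}}$ the accepting state, the program has the rules
\begin{align}
  G(u, w) & \vdash G(u, w \vee z), \tag{R1} \\
  G(u \vee w, w), \; G(v \vee w, w) & \vdash G(u \vee v \vee w, w), \tag{R2} \\
  & \vdash E(u, w, 0, 0), \tag{R3} \\
  E(u, w, y, x \setminus z), \; L(l), \; T(z) & \vdash E(u, w, y \vee l, x \vee z), \tag{R4} \\
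  & \vdash S_{p_{\mathrm{in}}}(u, w, 0, \dots, 0), \tag{R5} \\
  S_{p_{\mathrm{acc}}}(u, w, x_{0}, \dots, x_{r}) & \vdash G(u, w). \tag{R6}
\end{align}
  It also has one rule for each transition from a state $p$ to a state $p'$. We write $S_{p}[j : t]$ for $S_{p}(u, w, x_{0}, \dots, x_{r})$ with $x_{j}$ replaced by the term $t$. The rules for an increment, a decrement, and a zero test of counter $j$, and for an output, are respectively
\begin{align*}
  S_{p}[j : x_{j} \setminus z], \; T(z) & \vdash S_{p'}[j : x_{j} \vee z], \\
  S_{p}[j : x_{j} \vee z], \; T(z) & \vdash S_{p'}[j : x_{j} \setminus z], \\
  S_{p}[j : 0] & \vdash S_{p'}[j : 0], \\
  S_{p}[0 : x_{0} \setminus z], \; T(z), \; G(u \setminus z, y), \; E(u, w, y \vee z, x_{1}) & \vdash S_{p'}[0 : x_{0} \vee z].
\end{align*}

  We first show that accepting runs rule out critical models. Call a number $s$ an \emph{estimate} for a cell $z$ if there is some $y$ such that $G(\neg z, y)$ holds and $y \vee z$ is a join of $s$ cells. The cells may be zero, so any larger number is then also an estimate. In a critical model every non-zero cell has an estimate.

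\begin{lemma} \label{lemma: runs}
  The following hold in each critical model of $\Pi(\mach{C})$.
\begin{enumerate}[(i)]
\item Of any two disjoint non-zero elements, at least one lies above a non-zero cell.
\item Let $z_{0}, \dots, z_{n-1}$ be pairwise disjoint non-zero cells. Then $\mach{C}$ has no $n$-limited accepting run with output $s_{0}, \dots, s_{m-1}$ such that each $s_{i}$ is an estimate for~$z_{i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
  (i): let $q$ and $q'$ be disjoint and non-zero. By criticality and (R1), there is a single bounded $w$ with $G(\neg q, w)$ and $G(\neg q', w)$. If neither $q$ nor $q'$ lies above a non-zero cell, then $w \leq \neg q$ and $w \leq \neg q'$. Now (R2) yields $G(1, w)$, contradicting properness.

  (ii): choose a bounded $w$ with $G(\neg z_{i}, w)$ for all $i < n$, and take $u \assign 1$. Then $T(z_{i})$ holds for all $i < n$. For $j \leq n$ let $\hat{\jmath} \assign z_{0} \vee \dots \vee z_{j-1}$. By (R3) and (R4), $E(1, w, y, \hat{\jmath})$ holds whenever $y$ is a join of $j$ cells.

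  Suppose that there is such a run. We follow it starting from (R5), representing a counter value $j$ by $\hat{\jmath}$ and likewise recording the length of the output in the argument $x_{0}$. A step between the values $j$ and $j+1$ uses $z \assign z_{j}$. The step which outputs $s_{i}$ uses $z \assign z_{i}$. Its last two premises hold for a suitable $y$ because $s_{i}$ is an estimate for $z_{i}$. At the end of the run, (R6) yields $G(1, w)$, contradicting properness.
\end{proof}

  Conversely, the absence of suitable accepting runs lets us build critical models.

\begin{lemma} \label{lemma: models}
  Let $\mach{C}$ be a machine.
\begin{enumerate}[(i)]
\item Let $1 \leq N < \omega$. Suppose that no accepting run is $1$-limited and that every accepting run outputs some number other than $N$. Then $\Pi(\mach{C})$ has a critical model of size $2^{N}$.
\item Let $\beta\colon \omega \to \omega$. Suppose that every accepting run has a non-decreasing output $s_{0}, \dots, s_{m-1}$ with $s_{i} < \beta(i)$ for some $i < m$, and reaches the value $s_{m-1} + 2$ in some counter. Then $\Pi(\mach{C})$ has an infinite critical model.
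\end{enumerate}
\end{lemma}

\begin{proof}
  In case (i), let $h\colon N \to \omega$ be constant with value $N$. In case (ii), let $N \assign \omega$ and choose a non-decreasing $h\colon \omega \to \omega$ with $h(a) > a$ and $h(a) \geq \beta(a)$ for all $a$. In both cases $h(a)$ is a finite subset of $N$ containing $a$.

  Let $B$ be the power set of $N$, and let the cells be the sets with at most one element. Define
\begin{align*}
  G(u, w) \iff h(a) \cap u \subseteq w \text{ for some } a \in N \setminus u,
\end{align*}
  and call such an $a$ a \emph{witness}. Both $L$ and $G$ contain the zero tuple and are closed under restriction. The bounded sets are the finite ones, so the certified sets are exactly the sets other than $N$.

  Rule (R1) clearly holds. For (R2), let $a$ and $a'$ be witnesses for the two premises. By symmetry assume $a \leq a'$. Then $a \in h(a')$ and $a \notin w$, so $a \notin v$. Since also $h(a) \subseteq h(a')$, the number $a$ is a witness for the conclusion.

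  Let $E$ and the $S_{p}$ be the least relations which contain the zero tuples and are closed under (R3)--(R5) and the transition rules. By~\eqref{eq: restriction} and induction on derivations, they are closed under restriction. It only remains to verify (R6).

  Suppose therefore that $S_{p_{\mathrm{acc}}}(u, w, \tuple{x})$ holds while $G(u, w)$ fails. The arguments $u$ and $w$ of $E$ and $S_{p}$ are constant throughout its derivation. In particular, the derivation does not use the zero tuples added to these relations. Let
\begin{align*}
  Z \assign \{ a \in u \mid G(u \setminus \{ a \}, w) \}.
\end{align*}
  Because $G(u, w)$ fails, $T(z)$ holds only if $z = \{ a \}$ for some $a \in Z$.

  By induction, $E(u, w, y, x)$ implies that $x$ is finite and $|y| \leq |x|$. Likewise, all arguments $x_{j}$ in the derivation are finite subsets of $Z$. Each increment or decrement changes the size of the relevant set by exactly one, and each output adds a new element to $x_{0}$. The derivation thus describes a $|Z|$-limited accepting run. If its output is $s_{0}, \dots, s_{m-1}$, there are distinct $a_{0}, \dots, a_{m-1} \in Z$ and sets $y_{i}$ such that
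\begin{equation} \label{eq: output}
  G(u \setminus \{ a_{i} \}, y_{i}) \quad \text{and} \quad |y_{i} \cup \{ a_{i} \}| \leq s_{i}.
\end{equation}

  (i): if $u = N$, then~\eqref{eq: output} gives $N \leq s_{i} \leq |Z| \leq N$ for all $i$. If $u \neq N$, then $u \nsubseteq w$, whereas $u \setminus \{ a \} \subseteq w$ for each $a \in Z$. Hence $|Z| \leq 1$. Both conclusions contradict the hypothesis.

  (ii): we claim that $h(a_{i}) \leq s_{i}$ for each $i$. Let $a'_{i}$ be a witness for $G(u \setminus \{ a_{i} \}, y_{i})$. By~\eqref{eq: output} we have $|h(a'_{i}) \cap u| \leq s_{i}$. If $u = \omega$, then $a'_{i} = a_{i}$ and the claim follows.

  Otherwise, let $b$ be the least number outside $u$. The set $(h(b) \cap u) \setminus w$ is non-empty because $G(u, w)$ fails. If $a \in Z$ and $a > b$, then every witness for $G(u \setminus \{ a \}, w)$ is at least $b$, so this set equals $\{ a \}$. Hence $|Z| \leq b + 1$. The run reaches the value $s_{m-1} + 2$, so $s_{i} < b$. But
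\begin{align*}
  \min(h(a'_{i}), b) \leq |h(a'_{i}) \cap u| \leq s_{i},
\end{align*}
  so $a'_{i} < h(a'_{i}) \leq s_{i} < b$. Thus $a'_{i} \in u$, which forces $a'_{i} = a_{i}$ and proves the claim.

  One of the distinct numbers $a_{0}, \dots, a_{i}$ is at least $i$. Since both $h$ and the output are non-decreasing, $\beta(i) \leq h(i) \leq s_{i}$ for every $i < m$. This contradicts the hypothesis.
\end{proof}

\section{The complexity of residual conditions}
\label{sec: complexity}

  It remains to choose the machines. We write $\alg{A}(\mach{C})$ for $\alg{A}_{\Pi(\mach{C})}$, and we use the fact that counter machines can carry out any effective procedure~\cite{Min67}. In view of Fact~\ref{fact: upper}, only hardness needs to be proved.

  Let $\mach{P}$ be a deterministic counter machine without output which has one marked state and runs forever from zero counters. Let $V(\mach{P})$ be the set of all $s$ such that $\mach{P}$ is in the marked state after exactly $s$ steps.

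\begin{lemma} \label{lemma: visits}
  From $\mach{P}$ one can compute a machine $\mach{C}$ such that:
\begin{enumerate}[(i)]
\item if $1 \leq N \in V(\mach{P})$, then $\Pi(\mach{C})$ has a critical model of size $2^{N}$;
\item if $n \geq 2$ and all members of $V(\mach{P})$ are less than $n$, then every critical model of $\Pi(\mach{C})$ has size at most $2^{n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
  The machine $\mach{C}$ loads an arbitrary $s \geq 2$ into counter $1$ and outputs it. It then simulates $s$ steps of $\mach{P}$ on other counters, using counter $1$ as a clock, and accepts if and only if $s \notin V(\mach{P})$. This run is $s$-limited but not $1$-limited. Claim (i) follows from Lemma~\ref{lemma: models}(i).

  For (ii), consider a critical model of size greater than $2^{n}$. It has $n+1$ pairwise disjoint non-zero elements. By Lemma~\ref{lemma: runs}(i) it therefore has pairwise disjoint non-zero cells $z_{0}, \dots, z_{n-1}$. Take a bounded $y$ with $G(\neg z_{0}, y)$, and write $y \setminus (z_{0} \vee \dots \vee z_{n-1})$ as a join of pairwise disjoint non-zero cells $z_{n}, \dots, z_{s-1}$, where $s \geq n$.

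  By (R1) we have $G(\neg z_{0}, z_{0} \vee \dots \vee z_{s-1})$, so $s$ is an estimate for $z_{0}$. Since $s \notin V(\mach{P})$, there is an $s$-limited accepting run with output $s$. This contradicts Lemma~\ref{lemma: runs}(ii).
\end{proof}

  Below, $W_{e}$ denotes the $e$-th recursively enumerable set.

\begin{theorem} \label{thm: variety}
  It is $\Pi^{0}_{1}$-complete to decide whether a finite algebra $\alg{A}$ satisfies $\HSP(\alg{A}) = \ISP(\alg{A})$.
\end{theorem}

\begin{proof}
  Emptiness of $W_{e}$ is $\Pi^{0}_{1}$-complete. Let $\mach{P}$ search for an element of $W_{e}$ without visiting the marked state. If it finds one, let it visit the marked state infinitely often. Take $\mach{C}$ from Lemma~\ref{lemma: visits} and $c$ from Theorem~\ref{thm: transfer}. Let $\alg{A}'$ be the algebra which Corollary~\ref{cor: single} assigns to $\alg{A}(\mach{C})$ and
\begin{align*}
  n \assign \max(|\alg{A}(\mach{C})|, \, 2 \cdot 4^{c}).
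\end{align*}

  If $W_{e}$ is empty, then so is $V(\mach{P})$, and every critical model has size at most $4$. By Theorem~\ref{thm: transfer}, every SI member of $\HSP(\alg{A}(\mach{C}))$ has at most $n$ elements. Hence $\HSP(\alg{A}') = \ISP(\alg{A}')$.

  If $W_{e}$ is non-empty, then $V(\mach{P})$ is infinite, so there are arbitrarily large finite critical models. The variety $\HSP(\alg{A}') \supseteq \HSP(\alg{A}(\mach{C}))$ then has an SI member larger than $\alg{A}'$, which cannot lie in $\ISP(\alg{A}')$.
\end{proof}

\begin{theorem} \label{thm: bound}
  It is $\Sigma^{0}_{2}$-complete to decide whether a finite algebra generates a variety with a finite residual bound.
\end{theorem}

\begin{proof}
  Finiteness of $W_{e}$ is $\Sigma^{0}_{2}$-complete. Let $\mach{P}$ enumerate $W_{e}$ and visit the marked state once for each new element, and take $\mach{C}$ from Lemma~\ref{lemma: visits}. The sizes of the critical models of $\Pi(\mach{C})$ have a finite bound if and only if $W_{e}$ is finite. Now apply Corollary~\ref{cor: transfer}.
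\end{proof}

\begin{theorem} \label{thm: finite}
  It is $\Pi^{1}_{1}$-complete to decide whether a finite algebra generates a residually finite variety.
\end{theorem}

\begin{proof}
  There is a uniformly recursive sequence of trees $U_{e} \subseteq \omega^{<\omega}$ such that the set of $e$ for which $U_{e}$ has no infinite branch is $\Pi^{1}_{1}$-complete~\cite[Chapter~16]{Rog67}.

  Given $e$, let $\mach{C}$ guess and output a non-decreasing sequence $s_{0}, \dots, s_{m-1}$ with $m \geq 1$, keeping a code of it in other counters. It then counts up to $s_{m-1} + 2$. It accepts if and only if $U_{e}$ has no node $\sigma$ of length $m$ with $\sigma(i) \leq s_{i}$ for all $i < m$. This is a finite check, so $\mach{C}$ can be computed from $e$.

  If $U_{e}$ has an infinite branch $\beta$, then each accepting run has $s_{i} < \beta(i)$ for some $i$. By Lemma~\ref{lemma: models}(ii), $\Pi(\mach{C})$ has an infinite critical model.

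  Conversely, suppose that there is an infinite critical model. An infinite Boolean algebra has infinitely many pairwise disjoint non-zero elements. By Lemma~\ref{lemma: runs}(i) there are thus pairwise disjoint non-zero cells $z_{i}$ for $i \in \omega$. Choose estimates $s_{0} \leq s_{1} \leq \dots$ for them. Each accepting run is $n$-limited for some $n$, so by Lemma~\ref{lemma: runs}(ii) no initial segment of this sequence is the output of an accepting run. The finitely branching tree
\begin{align*}
  \{ \sigma \in U_{e} \mid \sigma(i) \leq s_{i} \text{ for all } i < |\sigma| \}
\end{align*}
  therefore has nodes of every length. By K\H{o}nig's lemma it has an infinite branch.

  By Corollary~\ref{cor: transfer}, $\alg{A}(\mach{C})$ satisfies (F) if and only if $U_{e}$ has no infinite branch.
\end{proof}

  Theorems~\ref{thm: variety}--\ref{thm: finite} together form the Main Theorem.

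\section{Finite-valued logics}
\label{sec: logics}

  We close by taking up the logical question from which we started. Logics are finitary, and the terminology follows~\cite{Font16}. To pass from algebras to logics we use the matrix square, as Moraschini and Raftery do in~\cite{MR19}, in a form with finite signature. Let $\alg{A}^{[2]}$ be the expansion of $\alg{A} \times \alg{A}$ by
\begin{align*}
  \pair{a}{b} \rightarrow \pair{c}{d} & \assign \pair{a}{c}, & \pair{a}{b} \leftarrow \pair{c}{d} & \assign \pair{b}{d}, & \Box \pair{a}{b} & \assign \pair{b}{a}.
\end{align*}
  A subset closed under these operations is a square. As in Fact~\ref{fact: sorts}, the construction therefore preserves congruence lattices and commutes with $\ISP$ and $\HSP$. In particular, $\alg{A}$ and $\alg{A}^{[2]}$ satisfy the same conditions among (V), (B), and (F).

  For finite $\alg{A}$, let $\logic{L}(\alg{A})$ be the logic of the finite matrix $\pair{\alg{A}^{[2]}}{\Delta}$, where $\Delta$ is the diagonal. Let $\logic{L}^{\mathrm{v}}(\alg{A})$ be the logic of all matrices $\pair{\alg{B}^{[2]}}{\Delta}$ with $\alg{B} \in \HSP(\alg{A})$. In each of these matrices $\Delta$ is defined by $x \equals \Box x$, and $x = y$ holds if and only if both $x \rightarrow y$ and $x \leftarrow y$ lie in $\Delta$. The two logics thus have the same theorems and are algebraizable, with
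\begin{align*}
  \Alg \logic{L}(\alg{A}) & = \ISP(\alg{A}^{[2]}), & \Alg \logic{L}^{\mathrm{v}}(\alg{A}) & = \HSP(\alg{A}^{[2]}).
\end{align*}

\begin{theorem} \label{thm: logics}
  No algorithm decides whether the algebraic counterpart of the logic of a finite matrix is a variety, even if the logic is known to be algebraizable. More precisely, the following properties of a finite algebra $\alg{A}$ are $\Pi^{0}_{1}$-complete, $\Sigma^{0}_{2}$-complete, and $\Pi^{1}_{1}$-complete, respectively:
\begin{enumerate}[(i)]
\item $\Alg \logic{L}(\alg{A})$ is a variety;
\item $\logic{L}^{\mathrm{v}}(\alg{A})$ is determined by finitely many finite matrices;
\item each filter of $\logic{L}^{\mathrm{v}}(\alg{A})$, on each algebra, is an intersection of filters whose Leibniz congruences have finite index.
\end{enumerate}
\end{theorem}

\begin{proof}
  Property (i) is (V) for $\alg{A}^{[2]}$. After reducing the matrices, (ii) says that finitely many finite algebras generate $\HSP(\alg{A}^{[2]})$ as a quasivariety, which is equivalent to~(B). The Leibniz operator is an isomorphism between the filters of $\logic{L}^{\mathrm{v}}(\alg{A})$ and the congruences with quotient in $\HSP(\alg{A}^{[2]})$. Thus (iii) says that each member of this variety is a subdirect product of finite algebras, which is equivalent to (F). Now apply the Main Theorem.
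\end{proof}

  Equational definability of filters removes the undecidability in (i). A logic has the \emph{local EDCF}~\cite{PP24} if for each $n$ the relation $b \in \Fg(a_{1}, \dots, a_{n})$ is defined on its algebraic counterpart by a possibly infinite disjunction of possibly infinite conjunctions of equations in $a_{1}, \dots, a_{n}, b$. We record the following routine congruence extension argument for contrast.

\begin{fact} \label{fact: edcf}
  Let $\logic{L}$ be an algebraizable logic with the local EDCF such that $\Alg \logic{L} = \ISP(\alg{A})$ for a finite algebra $\alg{A}$. Then $\Alg \logic{L}$ is a variety if and only if it contains all $4$-generated members of $\HSP(\alg{A})$. This condition is decidable from $\alg{A}$.
\end{fact}

\begin{proof}
  The condition is clearly necessary. It is decidable because it concerns the quotients of one finite free algebra. Suppose that it holds. Let $\class{K} \assign \Alg \logic{L}$, and let $\rho(x, y)$ be a finite set of congruence formulas for $\logic{L}$. For $\alg{B} \in \class{K}$,
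\begin{align*}
  \pair{c}{d} \in \Cg^{\alg{B}}_{\class{K}}(a, b) \iff \rho(c, d) \subseteq \Fg^{\alg{B}}_{\logic{L}} \rho(a, b).
\end{align*}
  By the local EDCF, the right-hand side is unaffected by passing to the subalgebra $\alg{C}$ generated by $a, b, c, d$. Every congruence of $\alg{C}$ is a $\class{K}$-congruence. The left-hand side therefore implies $\pair{c}{d} \in \Cg^{\alg{C}}(a, b) \subseteq \Cg^{\alg{B}}(a, b)$.

  Thus $\class{K}$ is closed under quotients by principal congruences. By induction it contains all quotients of its finite members. Since it contains the finitely generated free algebras of $\HSP(\alg{A})$, it contains all finite members of this variety. As in Fact~\ref{fact: upper}, it follows that $\class{K} = \HSP(\alg{A})$.
\end{proof}

\end{document}
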